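\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Real}{\operatorname{Re}}

\title{An elementary route to the stationary measure of the open KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Corwin and Knizel on the stationary measure of the open KPZ equation on $[0,1]$. This includes their Laplace transform formula in terms of the continuous dual Hahn process, for all $u+v>0$ and with all of its atoms. There are two steps. A Riemann sum for the gamma function shows that the open ASEP stationary measure converges, for all real $u$ and $v$, to the law of a reweighted Brownian motion. A confluent hypergeometric function, which gives a martingale in each of its two variables, then turns the Laplace transform of this limit into the continuous dual Hahn formula.
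\end{abstract}

\maketitle

\section{Introduction}

The \emph{open KPZ equation} with boundary parameters $u,v\in\R$ is
\[
\partial_T H=\tfrac12\partial_X^2H+\tfrac12(\partial_XH)^2+\xi,\qquad \partial_XH\big|_{X=0}=u,\qquad \partial_XH\big|_{X=1}=-v,
\]
where $X\in[0,1]$ and $\xi$ is space-time white noise. As usual, $H$ is defined to be $\log Z$, where $Z$ is the mild solution of
\[
\partial_TZ=\tfrac12\partial_X^2Z+\xi Z,\qquad \partial_XZ\big|_{X=0}=(u-\tfrac12)Z(T,0),\qquad \partial_XZ\big|_{X=1}=-(v-\tfrac12)Z(T,1).
\]
If $Z(0,\cdot)$ is continuous and positive, with moments of each order bounded in $X$, then $Z$ exists, is unique and stays positive \cite[Proposition 2.7]{CS}, \cite[Proposition 4.2]{Par}. A probability measure on $C([0,1])$ is called \emph{stationary} if, when it is the law of $H(0,\cdot)$, it is also the law of $H(T,\cdot)-H(T,0)$ for every $T\ge 0$.

Corwin and Knizel \cite{CK} constructed stationary measures as limits of those of the open ASEP, and computed their Laplace transform when $u+v>0$. The purpose of this paper is a short proof of their whole theorem. Its statement involves two Markov processes, which we recall first.

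\subsection{The open ASEP}
For $N\ge1$ set
\begin{equation}\label{eq:rates}
\begin{gathered}
\e=2N^{-1/2},\qquad q=e^{-\e},\qquad \rho(u)=(1+q^u)^{-1},\\
\alpha=\rho(u),\qquad \gamma=q(1-\rho(u)),\qquad \beta=\rho(v),\qquad \delta=q(1-\rho(v)).
\end{gathered}
\end{equation}
The open ASEP is the following Markov chain on configurations $\tau\in\{0,1\}^N$. A particle moves to an empty neighboring site at rate $1$ to the right and at rate $q$ to the left. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$. Site $N$ is emptied at rate $\beta$ and filled at rate $\delta$. The chain is irreducible, and we write $\pi^{(N)}_{u,v}$ for its stationary distribution. The scaled height function $H^{(N)}\in C([0,1])$ of $\tau$ is the linear interpolation of
\[
H^{(N)}(i/N)=N^{-1/2}\sum_{j\le i}(2\tau_j-1).
\]
Its law under $\pi^{(N)}_{u,v}$ is denoted by $\mu^{(N)}_{u,v}$.

\subsection{Continuous dual Hahn process}\label{sec:CDH}
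Let $(a)_z=\Gamma(a+z)/\Gamma(a)$, read as $a(a+1)\cdots(a+z-1)$ when $z\in\Z_{\ge0}$. A sign $\pm$ stands for the product over both signs. For $r\in\R$ we always write $y=\sqrt r/2$. This is imaginary when $r<0$, and all our formulas are even in $y$.

Call a triple $(a,b,c)$ \emph{admissible} if it is of one of three types:
\begin{enumerate}[label=(\Roman*)]
\item $a\in\R$, $c=\bar b\notin\R$ and $\Real b>0$;
\item $a,b,c\in\R$ and $a+b,\ a+c,\ b+c>0$;
\item $a,b,c\in\R$, $|c|<b$ and $a+b=-k$ for some $k\in\Z_{\ge0}$.
\end{enumerate}
For such a triple, the measure $\CDH(dr;a,b,c)$ on $\R$ has the density
\begin{equation}\label{eq:density}
\frac{1}{8\pi\sqrt r}\cdot\frac{\Gamma(a\pm iy)\Gamma(b\pm iy)\Gamma(c\pm iy)}{\Gamma(\pm 2iy)\,\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)},\qquad r>0,
\end{equation}
which vanishes for type (III), together with finitely many atoms. To describe them, let $\ell$ be the least real entry of the triple and let $\ell',\ell''$ be the other two entries. For each $j\in\Z_{\ge0}$ with $\zeta:=-(\ell+j)>0$, and with $j\le k$ for type (III), there is an atom at $r=-4\zeta^2$ of mass
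\begin{equation}\label{eq:mass}
\frac{2\zeta\,(\ell+\ell')_j(\ell+\ell'')_j\,\Gamma(\ell'+\zeta)\Gamma(\ell''+\zeta)}{j!\,\Gamma(1-\ell+\zeta)\,\Gamma(\ell'+\ell'')}.
\end{equation}
We use one classical fact about these measures \cite[Sections 2--3]{Wil}, \cite[Sections 9.3 and 9.6]{KLS}:
\begin{equation}\label{eq:wilson}
\CDH(\,\cdot\,;a,b,c)\ \text{is a probability measure for every admissible }(a,b,c).
\end{equation}
For types (I) and (II) this is Wilson's contour integral
\[
\frac1{4\pi i}\int\frac{\Gamma(a\pm z)\Gamma(b\pm z)\Gamma(c\pm z)}{\Gamma(\pm2z)\,\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)}\,dz=1,
\]
whose contour separates $\{a,b,c\}+\Z_{\ge0}$ from its negative. Moving the contour to the imaginary axis gives \eqref{eq:density}, and \eqref{eq:mass} is the residue of the integrand at $\zeta$. The values $2\ell\in\Z_{\le 0}$ follow by continuity. For type (III), \eqref{eq:mass} is the normalized weight of the dual Hahn polynomials.

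Now put $\theta=u+v$ and suppose that $\theta>0$. The state space $\mathcal S_s$ at time $s\ge0$ consists of $(0,\infty)$ and of the points $-4\zeta^2$ with $\zeta>0$ of the form $\zeta=-(u-s/2+j)$ or $\zeta=-(v+s/2+j)$, $j\in\Z_{\ge0}$. The \emph{continuous dual Hahn process} $\T_s$ has the transition probabilities
\begin{equation}\label{eq:trans}
\p_{s,t}(m,dr)=\CDH\Big(dr;\ u-\frac t2,\ \frac{t-s+i\sqrt m}2,\ \frac{t-s-i\sqrt m}2\Big),\qquad s<t,\quad m\in\mathcal S_s,
\end{equation}
where $i\sqrt m=2\zeta$ if $m=-4\zeta^2$. The triple in \eqref{eq:trans} is of type (I) if $m>0$, of type (III) if $\zeta=-(u-s/2+j)$, and of type (II) if $\zeta=-(v+s/2+j)$. In each case $\p_{s,t}(m,\cdot)$ is carried by $\mathcal S_t$.

The process is started from an infinite measure $\p_0$ on $\mathcal S_0$. With $\ell=\min(u,v)$ and $\ell'=\max(u,v)$, its density on $r>0$ and its masses at the points $-4\zeta^2$, where $\zeta=-(\ell+j)>0$, are
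\begin{equation}\label{eq:p0}
\frac{\theta(\theta+1)}{8\pi\sqrt r}\cdot\frac{\Gamma(u\pm iy)\Gamma(v\pm iy)}{\Gamma(\pm2iy)}
\qquad\text{and}\qquad
\Gamma(\theta+2)\,\frac{2\zeta\,(\theta)_j\,\Gamma(\ell'+\zeta)}{j!\,\Gamma(1-\ell+\zeta)}.
\end{equation}
An expectation involving $\T$ means the iterated integral against $\p_0$ and the kernels \eqref{eq:trans}. These are the definitions of \cite[Section 6.2]{CK}. We have rearranged the masses using $\Gamma(x+1)=x\Gamma(x)$ and omitted atoms of mass zero.

\subsection{Statement of the main result}
For $d\ge1$ we consider
\begin{equation}\label{eq:Xcs}
\begin{gathered}
0=X_0<X_1<\dots<X_d\le X_{d+1}=1,\qquad \Delta_k=X_k-X_{k-1},\\
c_1,\dots,c_d>0,\qquad s_k=c_k+\dots+c_d,\qquad s_{d+1}=0.
\end{gathered}
\end{equation}
Let $\mathsf C_{u,v}=2u$ if $0<u<1$, and $\mathsf C_{u,v}=2$ otherwise. We write $H_{u,v}$ for a random function with law $\mu_{u,v}$.

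\begin{theorem}[{\cite[Theorem 1.2]{CK}}]\label{thm:main}
Let the open ASEP have the rates \eqref{eq:rates}.
\begin{enumerate}[leftmargin=*]
\item \textbf{Construction.} For all $u,v\in\R$ the sequence $\mu^{(N)}_{u,v}$ is tight on $C([0,1])$. Each limit point $\mu_{u,v}$ is stationary for the open KPZ equation, and $H_{u,v}$ is almost surely H\"older of every order less than $1/2$.
\item \textbf{Coupling.} Let $u_1\le\dots\le u_M$ and $v_1\ge\dots\ge v_M$. Limit points $\mu_{u_i,v_i}$ taken along a common subsequence can be coupled so that, for all $i\le j$ and $X\le X'$,
\[
H_{u_i,v_i}(X')-H_{u_i,v_i}(X)\le H_{u_j,v_j}(X')-H_{u_j,v_j}(X).
\]
\item \textbf{Brownian case.} If $u+v=0$, the only limit point is the law of standard Brownian motion with drift $u$.
\item \textbf{Duality.} For limit points taken along a common subsequence, $H_{u,v}$ has the same law as $X\mapsto H_{v,u}(1-X)-H_{v,u}(1)$.
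\item \textbf{Laplace transform.} If $u+v>0$, then $\mu^{(N)}_{u,v}$ converges weakly on $C([0,1])$. The limit satisfies, and is determined by, the identities
\begin{equation}\label{eq:main}
\E\Big[e^{-\sum_{k=1}^dc_kH_{u,v}(X_k)}\Big]=\frac{\E\Big[e^{\frac14\sum_{k=1}^{d+1}(s_k^2-\T_{s_k})\Delta_k}\Big]}{\E\big[e^{-\frac14\T_0}\big]}
\end{equation}
for all data \eqref{eq:Xcs} with $s_1<\mathsf C_{u,v}$.
\end{enumerate}
\end{theorem}

Our proof gives slightly more: the full sequence converges for all $u,v\in\R$, and \eqref{eq:main} holds with no upper bound on $s_1$. Besides \eqref{eq:wilson} and textbook facts, the only outside input is the convergence of the ASEP \emph{dynamics} to the open KPZ equation \cite{CS,Par}. As in \cite{CK}, it is used only for the word ``stationary'' in part (1).

\subsubsection*{Outline}
Section \ref{sec:ideas} states the two propositions on which the proof rests and compares them with earlier work. Section \ref{sec:dynamics} quotes the result of \cite{CS,Par}. Section \ref{sec:proof} deduces Theorem \ref{thm:main}. The two propositions are proved, independently of each other, in Sections \ref{sec:conv} and \ref{sec:dual}.

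\subsubsection*{Notation}
We write $\|\cdot\|$ for the supremum norm on $[0,1]$, $\|\cdot\|_n$ for the $L^n$ norm of a random variable, and $x_+=\max(x,0)$. The constant $C$ may change from line to line.

\section{Key ideas in proving Theorem \ref{thm:main}}\label{sec:ideas}

Let $Y$ and $Y'$ be independent Brownian motions on $[0,1]$, started at $0$, with variance $1/2$ per unit time. For $u,v\in\R$ and $\theta=u+v$ put
\[
\A=\int_0^1e^{-2Y(X)}dX,\qquad R=e^{-2vY(1)}\A^{-\theta}.
\]
Since $R\le e^{C\|Y\|}$, all moments of $R$ are finite. From now on $\mu_{u,v}$ is the probability measure defined by
\begin{equation}\label{eq:mu}
\int\varphi\,d\mu_{u,v}=\E\big[\varphi(Y+Y')R\big]\big/\E[R].
\end{equation}
This description of the stationary measure is due to Barraquand and Le Doussal \cite{BLD1}; see also \cite{BKWW,BK}. Its stationarity for all $u,v$ was proved in \cite{DGR} by stochastic analysis. We do not use these results.

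\subsection{Key ideas in proving the convergence}

\begin{proposition}\label{prop:conv}
If $(u_N,v_N)\to(u,v)\in\R^2$, then $\mu^{(N)}_{u_N,v_N}\Rightarrow\mu_{u,v}$ on $C([0,1])$. Moreover, for large $N$ the densities of $\pi^{(N)}_{u_N,v_N}$ with respect to the uniform measure on $\{0,1\}^N$ are bounded in $L^2$.
\end{proposition}

We start from the matrices of Enaud and Derrida \cite{ED}. For $\theta>0$ they express $\pi^{(N)}_{u,v}$ through a weighted random walk with a free starting point \cite{DEL,BLD2}. Himwich \cite{Him} proved the convergence for $\theta>0$ in this way. For $\theta\le0$ the sum over the starting point diverges. Schmid and Yang \cite{SY} proved the convergence for all fixed $u,v$, and theirs is the shortest earlier argument that we know. It combines Bryc's two-layer formula \cite{Bry2}, a representation of Bryc's polynomials by birth--death chains \cite{SY1}, and martingale estimates for those chains. They take stationarity from \cite{CK} and do not derive \eqref{eq:main}.

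Our observation is that, for each fixed path, the sum over the starting point is a Riemann sum for $\Gamma(\theta)$. Splitting it at $1$, as in Prym's decomposition of the gamma function, gives at once its continuation to all $\theta$, a bound that is uniform over paths, and its limit (Lemma \ref{lem:riemann}). The idea of summing out the starting point and then continuing in $\theta$ appears in \cite{BLD1,BCY,Bry2}.

\subsection{Key ideas in proving the Laplace transform formula}

\begin{proposition}\label{prop:dual}
Let $\theta>0$. For all data \eqref{eq:Xcs}, and also for $d=0$ (so that $s_1=0$ and $\Delta_1=1$),
\begin{equation}\label{eq:dual}
\E\Big[e^{-\frac14\sum_{k=1}^{d+1}\Delta_k\T_{s_k}}\Big]=\Gamma(\theta+2)\,\E\Big[e^{-\sum_{k=1}^dc_kY(X_k)}R\Big].
\end{equation}
\end{proposition}

Corwin and Knizel obtained \eqref{eq:main} from the Askey--Wilson process, through uniform asymptotics of $q$-Pochhammer symbols and a separate analysis of each kind of atom. Identities of the type \eqref{eq:dual} were then proved in \cite{BKWW,BK} with the Kontorovich--Lebedev transform, for $2u>s_1>\dots>s_d>\max(-2v,0)$; see \cite{KW} for a general framework. Himwich and Wang \cite{HW} continued them analytically and collected the residues, under restrictions on $u$, $v$ and the $c_k$. Their formula also reaches the region $\theta<0$, which we do not consider in Proposition \ref{prop:dual}.

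We use a duality function instead. It is the sum, in the sense of Section \ref{sec:dual}, of the divergent series
\[
\Phi_a(r,x)\sim\sum_{j\ge0}(a\pm iy)_j\frac{(-x)^j}{j!}.
\]
In $x$, it is an eigenfunction of the diffusion attached to $\A$. This is classical, and underlies the spectral expansions of \cite{CMY,Lin}. In $r$, it makes $\Phi_{u-s/2}(\T_s,x)$ a martingale in $s$. Each coefficient of the series has this property, which is closely related to the martingale polynomials of \cite{Bry1}. Alternating between the two properties proves \eqref{eq:dual}. No transform has to be inverted, and the atoms enter only through a one-step shift identity (Lemma \ref{lem:moments}). We have not found this use of $\Phi_a$ in the literature. The description of $\p_0$ as a limit of $\CDH$ measures, which we use in the last step, is from \cite{Bry1}.

\section{Weak asymmetry limit to the open KPZ equation}\label{sec:dynamics}

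Fix $u,v\in\R$. For large $N$ define $u_N$ by
\begin{equation}\label{eq:uN}
\cosh(N^{-1/2})-\sinh(N^{-1/2})\tanh(u_NN^{-1/2})=1-(u-\tfrac12)N^{-1},
\end{equation}
and define $v_N$ from $v$ in the same way. Taylor expansion gives $(u_N,v_N)\to(u,v)$. The rates \eqref{eq:rates} for $(u_N,v_N)$, multiplied by $\frac12e^{N^{-1/2}}$, are exactly the rates of \cite[Theorem 1.1]{Par} with boundary parameters $u-\frac12$ and $v-\frac12$. We need that theorem only at a fixed time and for height increments, where it reads as follows.

\begin{theorem}[{\cite[Theorem 2.18]{CS}, \cite[Theorem 1.1]{Par}}]\label{thm:CSP}
Run the open ASEP with parameters $(u_N,v_N)$. Suppose that the initial scaled height functions $H^{(N)}$ converge in law to $H_0\in C([0,1])$. Suppose also that, for all $n\ge1$ and $\chi\in(0,\frac12)$, uniformly in $X$, $X'$ and large $N$,
\begin{equation}\label{eq:holder}
\big\|e^{H^{(N)}(X)}\big\|_n\le C,\qquad \big\|e^{H^{(N)}(X)}-e^{H^{(N)}(X')}\big\|_n\le C|X-X'|^\chi.
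\end{equation}
Then, for each $T\ge0$, the scaled height function of the configuration at time $\frac12e^{N^{-1/2}}N^2T$ converges in law to $H(T,\cdot)-H(T,0)$. Here $H$ solves the open KPZ equation with parameters $u,v$ and initial data $H_0$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:conv}, $\mu^{(N)}_{u,v}$ converges to the measure \eqref{eq:mu}. It is therefore tight, and that measure is its only limit point. The deduction of parts (1), (2) and (4) follows the lines of \cite{CK}.

\smallskip\noindent\emph{Proof of (1).}
The measure $\mu_{u,v}$ is absolutely continuous with respect to Wiener measure, which gives the H\"older property. For stationarity, take $(u_N,v_N)$ from \eqref{eq:uN} and start the ASEP from $\pi^{(N)}_{u_N,v_N}$. Under the uniform measure, $H^{(N)}$ is a scaled simple random walk. It then satisfies \eqref{eq:holder} by the Hoeffding and Khintchine inequalities and the bound $|e^a-e^b|\le(e^a+e^b)|a-b|$. The $L^2$ bound of Proposition \ref{prop:conv} and Cauchy--Schwarz carry \eqref{eq:holder} over to $\pi^{(N)}_{u_N,v_N}$. At all times the scaled height function has law $\mu^{(N)}_{u_N,v_N}$, and this law converges to $\mu_{u,v}$. By Theorem \ref{thm:CSP}, $\mu_{u,v}$ is stationary.

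\smallskip\noindent\emph{Proof of (2).}
We use the basic coupling \cite{Lig}. For each $0\le i\le N$, sort the pair $(\tau_i,\tau_{i+1})$ into increasing order at rate $1$ and into decreasing order at rate $q$. Just before each update at a boundary, draw a fresh uniform variable $U\in[0,1]$ and set $\tau_0=\mathbf 1_{U\le\rho(u)}$ or $\tau_{N+1}=\mathbf 1_{U>\rho(v)}$. This produces the rates \eqref{eq:rates}, and each update is nondecreasing in $\tau$, $u$ and $-v$.

Run $M$ copies with the same clocks and the same uniform variables. The joint chain preserves the finite set $\{\tau^1\le\dots\le\tau^M\}$, so it has a stationary distribution on that set. The marginals of this distribution are the $\pi^{(N)}_{u_i,v_i}$. The resulting $M$-tuples of height functions are tight, and they satisfy the inequalities in (2). These inequalities define a closed set, so any limit point is the required coupling.

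\smallskip\noindent\emph{Proof of (3).}
If $\theta=0$, then $R=e^{2uY(1)}$. By the Cameron--Martin theorem this weight gives $Y$ the drift $u$.

\smallskip\noindent\emph{Proof of (4).}
The map $(\tau_i)\mapsto(1-\tau_{N+1-i})$ sends the ASEP with parameters $(v,u)$ to the ASEP with parameters $(u,v)$. It sends $H^{(N)}$ to $H^{(N)}(1-\cdot)-H^{(N)}(1)$. Let $N\to\infty$.

\smallskip\noindent\emph{Proof of (5).}
We have $\sum_{k\le d}c_kY'(X_k)=\sum_{k\le d+1}s_k\big(Y'(X_k)-Y'(X_{k-1})\big)$, and $Y'$ is independent of $Y$. So the left side of \eqref{eq:main} equals
\[
e^{\frac14\sum_{k=1}^{d+1}s_k^2\Delta_k}\;\E\Big[e^{-\sum_{k=1}^dc_kY(X_k)}R\Big]\Big/\E[R].
\]
Apply Proposition \ref{prop:dual} to the numerator, and its case $d=0$ to the denominator. This gives \eqref{eq:main}. The Laplace transform of a probability measure on $\R^d$, if finite on a nonempty open set, determines the measure through its values there. Hence \eqref{eq:main} determines the finite-dimensional distributions of $\mu_{u,v}$. \qed

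\section{Asymptotics of the ASEP stationary measure: Proof of Proposition \ref{prop:conv}}\label{sec:conv}

\subsection{The matrix product ansatz}
Let $(\tau,\tau')\in\{0,1\}^N\times\{0,1\}^N$ and put $n_i=\sum_{j\le i}(\tau_j-\tau'_j)$ for $0\le i\le N$. The next lemma is known \cite{DEHP,ED,BLD2}, and we include its proof.

\begin{lemma}\label{lem:MPA}
If $\theta>0$, then $\pi^{(N)}_{u,v}(\tau)$ is proportional to
\begin{equation}\label{eq:w}
w(\tau)=\sum_{\tau'}q^{vn_N}\sum_{m\in\Z}q^{\theta m}\prod_{i=0}^N\big(1-q^{m+n_i}\big)_+.
\end{equation}
\end{lemma}

\begin{proof}
Write $[m]=1-q^m$. On sequences $(g_m)_{m\ge1}$, with $g_0=0$, define
\[
(\bD g)_m=[m](g_m+g_{m+1}),\qquad(\bE g)_m=[m](g_m+g_{m-1}).
\]
Let $W_m=q^{um}$ and $V_m=[m]q^{vm}$. Consider $\langle W,\mathbf X_1\cdots\mathbf X_NV\rangle$, where $\mathbf X_i=\bD$ if $\tau_i=1$ and $\mathbf X_i=\bE$ if $\tau_i=0$. This series converges absolutely, since $\theta>0$. Expanding it as a sum over paths $m+n_i$ that stay positive gives \eqref{eq:w}.

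We claim that
\begin{gather*}
\bD\bE-q\bE\bD=(1-q)(\bD+\bE),\\
(\beta\bD-\delta\bE)V=(1-q)V,\qquad W(\alpha\bE-\gamma\bD)=(1-q)W.
\end{gather*}
All three relations come from $[m+1]-q[m]=1-q$. For the first,
\[
(\bD\bE g-q\bE\bD g)_m=[m]\Big\{\big([m]-q[m-1]\big)(g_m+g_{m-1})+\big([m+1]-q[m]\big)(g_m+g_{m+1})\Big\}.
\]
The other two are the identity
\[
\big([m]+t[m+1]\big)-q\big(t[m]+[m-1]\big)=(1-q)(1+t)
\]
at $t=q^v$ and $t=q^u$.

Let $w_i$ be $(1-q)(2\tau_i-1)$ times the matrix product with its $i$-th factor deleted. By the three relations, the net flow of $w$ into the state $\tau$ is $w_1$ for moves at the left boundary, $w_{i+1}-w_i$ for moves across the bond $(i,i+1)$, and $-w_N$ for moves at the right boundary. These flows sum to zero. So the positive vector $w$ solves the balance equations.
\end{proof}

\subsection{A Riemann sum for the gamma function}

\begin{lemma}\label{lem:riemann}
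Let $\e\in(0,2]$, and let $G\subset(0,\infty)$ be a two-sided geometric progression with ratio $e^{-\e}$. Let $x_0,\dots,x_N\ge0$ have sum $1$, and put $f(z)=\prod_i(1-zx_i)_+$. Then
\[
S(\theta)=\frac{\e}{\Gamma(\theta)}\sum_{z\in G}z^\theta f(z),\qquad\theta>0,
\]
extends to a real-analytic function on $\R$. For every compact $K\subset\R$, $\sup_K|S|$ is bounded by a constant depending only on $K$, and $\sup_K|S-1|\to0$ as $\e+\max_ix_i\to0$.
\end{lemma}

\begin{proof}
For $z\le1$ we have $f(z)=\sum_j(-1)^j\mathsf e_jz^j$, where the $\mathsf e_j$ are the elementary symmetric polynomials in the $x_i$. The number $j!\,\mathsf e_j$ is the probability that $j$ independent samples from the distribution $(x_i)$ are distinct. Thus $0\le\mathsf e_j\le1/j!$, and $\mathsf e_j\to1/j!$ as $\max_ix_i\to0$.

Let $z_0\in(e^{-\e},1]$ be the largest point of $G\cap(0,1]$, and let $\kappa(t)=t/(1-e^{-t})$. Summing the geometric series over $z\le z_0$ gives
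\begin{equation}\label{eq:prym}
S(\theta)=\sum_{j\ge0}(-1)^j\,\mathsf e_j\,z_0^{\theta+j}\,\frac{\kappa\big(\e(\theta+j)\big)}{\Gamma(\theta)(\theta+j)}+\frac{\e}{\Gamma(\theta)}\sum_{z\in G,\ z>1}z^\theta f(z).
\end{equation}
Both sums have finitely many nonzero terms. Each term is real-analytic on $\R$, because $\kappa$ is real-analytic and $1/(\Gamma(\theta)(\theta+j))$ is entire. This gives the extension.

On $K$, the functions $1/(\Gamma(\theta)(\theta+j))$ are bounded uniformly in $j$. Also $0<\kappa(t)\le1+|t|$. So the $j$-th term of the first sum is at most $C(1+j)/j!$ in absolute value. The second sum is a Riemann sum of mesh $\e$ in the variable $\log z$, and $0\le f(z)\le e^{-z}$. This proves the uniform bound.

As $\e+\max_ix_i\to0$, we have $z_0\to1$, $\kappa(\e(\theta+j))\to1$, and $f(z)\to e^{-z}$ locally uniformly. By the bounds just given, \eqref{eq:prym} converges uniformly on $K$ to
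\[
\sum_{j\ge0}\frac{(-1)^j}{j!\,\Gamma(\theta)(\theta+j)}+\frac1{\Gamma(\theta)}\int_1^\infty z^{\theta-1}e^{-z}dz.
\]
For $\theta>0$ this equals $1$, as one sees by expanding $e^{-z}$ on $(0,1)$ in Euler's integral. By analyticity it equals $1$ for all $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:conv}}
Let $(\tau,\tau')$ be uniformly distributed. Let $Y_N$ and $Y'_N$ be the linear interpolations of
\[
Y_N(i/N)=N^{-1/2}n_i,\qquad Y_N'(i/N)=N^{-1/2}\sum_{j\le i}(\tau_j+\tau'_j-1).
\]
Then $H^{(N)}=Y_N+Y_N'$ and $q^{n_i}=e^{-2Y_N(i/N)}$. The increments $\tau_j-\tau_j'$ and $\tau_j+\tau'_j-1$ are centered and uncorrelated, with variance $1/2$. So $(Y_N,Y'_N)\Rightarrow(Y,Y')$ by Donsker's theorem.

\smallskip\noindent\textbf{Step 1: a formula for all $u$ and $v$.}
Put
\[
\A_N=\frac1N\sum_{i=0}^Nq^{n_i},\qquad x_i=\frac{q^{n_i}}{N\A_N},\qquad G=\{N\A_Nq^m:m\in\Z\}.
\]
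These do not depend on $u$ or $v$. With $S$ as in Lemma \ref{lem:riemann}, define
\[
R_N=e^{-2vY_N(1)}\A_N^{-\theta}\,S(\theta).
\]
For $\theta>0$, the substitution $z=N\A_Nq^m$ in \eqref{eq:w} shows that $\E[R_N\mid\tau]$ is a constant multiple of $w(\tau)$. Hence it solves the balance equations. For fixed $N$, both $R_N$ and the rates are real-analytic in $(u,v)\in\R^2$. The balance equations therefore hold for all $(u,v)$. By irreducibility their solution is unique up to a scalar, so
\begin{equation}\label{eq:exact}
\E[R_N\mid\tau]=\E[R_N]\cdot2^N\pi^{(N)}_{u,v}(\tau),\qquad u,v\in\R.
\end{equation}

\smallskip\noindent\textbf{Step 2: the limit.}
Now evaluate $R_N$ at $(u_N,v_N)$. By Lemma \ref{lem:riemann}, $|R_N|\le Ce^{C\|Y_N\|}$. Hoeffding's maximal inequality gives $\mathbb P(\|Y_N\|>t)\le2e^{-t^2/2}$. So $R_N$ is bounded in $L^2$.

Along any sequence of paths $Y_N$ converging uniformly to a path $Y$, we have $\A_N\to\A$ and $\max_ix_i\to0$. Then $R_N\to R$ by Lemma \ref{lem:riemann}. Skorokhod's representation theorem and uniform integrability now give
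\[
\E\big[\varphi(H^{(N)})R_N\big]\to\E\big[\varphi(Y+Y')R\big]
\]
for every bounded continuous $\varphi$. In particular $\E[R_N]\to\E[R]>0$. Both assertions of the proposition follow from \eqref{eq:exact}. \qed

\section{The duality function: Proof of Proposition \ref{prop:dual}}\label{sec:dual}

\subsection{Definition of the duality function}
Let $\lambda,\lambda'\in\C$ and $x\ge0$. Choose an integer $n\ge1$ with $n-\frac12>\max(-\Real\lambda,-\Real\lambda')$, and set
\begin{equation}\label{eq:F}
F(\lambda,\lambda';x)=\sum_{j=0}^{n-1}(\lambda)_j(\lambda')_j\frac{(-x)^j}{j!}+\frac1{2\pi i}\int_{\Real z=n-\frac12}(\lambda)_z(\lambda')_z\,\Gamma(-z)\,x^z\,dz.
\end{equation}
By Stirling's formula the integrand decays exponentially. Moving the line one unit to the right crosses only the pole of $\Gamma(-z)$ at $z=n$, and this contributes the next term of the sum. So $F$ does not depend on $n$. It is the Mellin--Barnes form of the function ${}_2F_0(\lambda,\lambda';;-x)$. Our duality function is
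\[
\Phi_a(r,x)=F(a+iy,a-iy;x),\qquad a,r\in\R,\quad y=\sqrt r/2.
\]

\begin{lemma}\label{lem:F}
The function $x\mapsto\Phi_a(r,x)$ is smooth on $[0,\infty)$, grows at most polynomially, and satisfies
\begin{equation}\label{eq:ode}
\Phi_a(r,0)=1,\qquad\big((x\partial_x+a)^2+\partial_x\big)\Phi_a(r,x)=-\tfrac r4\,\Phi_a(r,x).
\end{equation}
If $\lambda,\lambda'>0$ and $\mathsf G$ is a gamma random variable with shape $\lambda'$ and scale $1$, then
\begin{equation}\label{eq:gamma}
F(\lambda,\lambda';x)=\E\big[(1+x\mathsf G)^{-\lambda}\big].
\end{equation}
\end{lemma}

\begin{proof}
Smoothness, growth and the value at $0$ are visible in \eqref{eq:F}, since $n$ may be taken as large as we like. The operator $(x\partial_x+\lambda)(x\partial_x+\lambda')$ turns each factor $(\lambda)_z(\lambda')_z$ in \eqref{eq:F}, in both the sum and the integral, into $(\lambda)_{z+1}(\lambda')_{z+1}$. The operator $-\partial_x$, applied to \eqref{eq:F} with $n+1$ in place of $n$, gives the same expression, because $-z\Gamma(-z)=\Gamma(1-z)$. For $\lambda,\lambda'=a+iy,a-iy$ this is \eqref{eq:ode}.

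For \eqref{eq:gamma}, let $x>0$ and move the line to $\Real z=-\eta$ with $0<\eta<\min(\lambda,\lambda')$. This absorbs the finite sum. Then use $(\lambda')_z=\E[\mathsf G^z]$ and Barnes' formula $\frac1{2\pi i}\int_{\Real z=-\eta}(\lambda)_z\Gamma(-z)t^zdz=(1+t)^{-\lambda}$.
\end{proof}

\subsection{Integrating against the continuous dual Hahn measure}

\begin{lemma}\label{lem:moments}
Let $(a,b,c)$ be admissible and put $L=2(|a|+|b|+|c|)$. If $z\in\Z_{\ge0}$ or $\Real z>L$, then
\begin{equation}\label{eq:moments}
\int(a\pm iy)_z\,\CDH(dr;a,b,c)=(a+b)_z(a+c)_z.
\end{equation}
Moreover, for $x\ge0$ we have $\int|\Phi_a(r,x)|\,\CDH(dr;a,b,c)\le C(1+x)^C$, and
\begin{equation}\label{eq:key}
\int\Phi_a(r,x)\,\CDH(dr;a,b,c)=F(a+b,a+c;x).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: shifting $a$.} We claim that, for $z=1$ and for real $z>L$,
\begin{equation}\label{eq:shift}
(a\pm iy)_z\,\CDH(dr;a,b,c)=(a+b)_z(a+c)_z\,\CDH(dr;a+z,b,c).
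\end{equation}
Here the triple $(a+z,b,c)$ is admissible unless $(a+b)_z=0$, in which case the right side is read as zero.

The density \eqref{eq:density} depends on $a$ only through the factor $\Gamma(a\pm iy)/(\Gamma(a+b)\Gamma(a+c))$. This proves \eqref{eq:shift} on $r>0$. If there are atoms and $\ell\ne a$, the masses \eqref{eq:mass} depend on $a$ through the same factor with $iy=\zeta$, because $(\ell+a)_j=\Gamma(a-\zeta)/\Gamma(a+\ell)$. So \eqref{eq:shift} holds for these atoms too.

It remains to treat atoms with $\ell=a$, at which $(a\pm iy)_z=(-j)_z(a-\zeta)_z$. For $z>L$ this is zero, and the right side of \eqref{eq:shift} has no atoms either. For $z=1$ it is $j(\zeta-a)$. Multiplying \eqref{eq:mass} by $j(\zeta-a)$ removes the atom $j=0$. For $j\ge1$ it gives $(a+b)(a+c)$ times the mass of index $j-1$ for $(a+1,b,c)$, which sits at the same point. This proves the claim.

Integrating \eqref{eq:shift} and using \eqref{eq:wilson} gives \eqref{eq:moments} for real $z>L$. Iterating the case $z=1$ before integrating gives it for $z\in\Z_{\ge0}$.

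\smallskip\noindent\textbf{Step 2: complex $z$.} Let $\omega=\operatorname{Im}z$, and let $\Real z$ range over a compact subset of $(L,\infty)$. At the atoms $(a\pm iy)_z$ is bounded. On $r>0$, its denominator cancels the factor $\Gamma(a\pm iy)$ in \eqref{eq:density}. By Stirling's formula, $\Gamma(b\pm iy)\Gamma(c\pm iy)/\Gamma(\pm2iy)$ is polynomially bounded in $y$, and
\[
|\Gamma(a+z\pm iy)|\le C(1+|\omega|+y)^Ce^{-\frac\pi2(|\omega+y|+|\omega-y|)}\le C(1+|\omega|+y)^Ce^{-\pi y}.
\]
Since $dr/\sqrt r=4\,dy$, we obtain
\begin{equation}\label{eq:bound}
\int\big|(a\pm iy)_z\big|\,\CDH(dr;a,b,c)\le C(1+|\omega|)^C.
\end{equation}
The same estimate shows that the left side of \eqref{eq:moments} is analytic in $\Real z>L$. So \eqref{eq:moments} holds on that half-plane.

\smallskip\noindent\textbf{Step 3: summing the series.} Fix $n$ with $n-\frac12>L$. This $n$ is allowed in \eqref{eq:F} for every $r$ in the support of the measure, and also for $F(a+b,a+c;x)$. On the line of integration $|\Gamma(-z)|\le Ce^{-\pi|\omega|/2}$. By \eqref{eq:bound} we may apply Fubini's theorem, and we get the stated bound. Applying \eqref{eq:moments} to each term of the sum and at each point of the line gives \eqref{eq:key}.
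\end{proof}

For the triple in \eqref{eq:trans}, the sums $a+b$ and $a+c$ are $u-\frac s2+\frac i2\sqrt m$ and $u-\frac s2-\frac i2\sqrt m$. Thus \eqref{eq:key} gives the martingale property
\begin{equation}\label{eq:mart}
\int\Phi_{u-t/2}(r,x)\,\p_{s,t}(m,dr)=\Phi_{u-s/2}(m,x),\qquad m\in\mathcal S_s,\quad x\ge0.
\end{equation}

\subsection{Proof of Proposition \ref{prop:dual}}
Put $a_k=u-s_k/2$ and
\[
Q(X)=e^{2Y(X)}\int_0^Xe^{-2Y(X')}dX',\qquad M_k=\exp\Big(2\sum_{j=1}^ka_j\big(Y(X_j)-Y(X_{j-1})\big)\Big).
\]
The quantities $\|Q\|$, $1/Q(1)$ and $M_k$ are at most $e^{C\|Y\|}$, so they have all moments. Since $Q(1)=e^{2Y(1)}\A$,
\begin{equation}\label{eq:MQ}
M_{d+1}\,Q(1)^{-\theta}=e^{-\sum_{k=1}^dc_kY(X_k)}R.
\end{equation}

\smallskip\noindent\textbf{Step 1: alternating the two martingales.}
By It\^o's formula, $dQ=(1+Q)\,dX+2Q\,dY$. For smooth $\varphi$, the drift of $e^{2aY}\varphi(Q)$ is therefore $e^{2aY}$ times $\big((x\partial_x+a)^2+\partial_x\big)\varphi$ evaluated at $Q$. By \eqref{eq:ode},
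\begin{equation}\label{eq:ito}
X\mapsto e^{rX/4}\,e^{2aY(X)}\,\Phi_a\big(r,Q(X)\big)
\end{equation}
is a local martingale for all $a,r\in\R$. It is bounded by $Ce^{C\|Y\|}$, so it is a martingale.

Define
\[
g_k(r)=\E\big[M_k\,\Phi_{a_k}(r,Q(X_k))\big],\qquad1\le k\le d+1.
\]
Since $Q(0)=0$, the martingale \eqref{eq:ito} gives $g_1(r)=e^{-\Delta_1r/4}$. For $1\le k\le d$ and $m\in\mathcal S_{s_{k+1}}$, we use \eqref{eq:ito} on $[X_k,X_{k+1}]$ and then \eqref{eq:mart} to get
\begin{align*}
g_{k+1}(m)&=e^{-\Delta_{k+1}m/4}\,\E\big[M_k\,\Phi_{a_{k+1}}(m,Q(X_k))\big]\\
&=e^{-\Delta_{k+1}m/4}\int g_k(r)\,\p_{s_{k+1},s_k}(m,dr).
\end{align*}
The exchange of integrals is justified by the bound in Lemma \ref{lem:moments}. By induction, for $m\in\mathcal S_0$,
\[
g_{d+1}(m)=\E\Big[e^{-\frac14\sum_{k=1}^{d+1}\Delta_k\T_{s_k}}\,\Big|\,\T_0=m\Big]\ge0.
\]
So the left side of \eqref{eq:dual} is $\int g_{d+1}\,d\p_0$.

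\smallskip\noindent\textbf{Step 2: integrating against $\p_0$.}
For $c>|u|+|v|$ the triple $(u,v,c)$ is of type (II). Since $a_{d+1}=u$, \eqref{eq:key} gives
\begin{equation}\label{eq:last}
\int g_{d+1}(r)\,\CDH(dr;u,v,c)=\E\big[M_{d+1}\,F(\theta,u+c;Q(1))\big].
\end{equation}
We multiply this by $\Gamma(\theta+2)c^\theta$ and let $c\to\infty$.

Consider first the left side. Comparing \eqref{eq:density} and \eqref{eq:mass} with \eqref{eq:p0}, we find, both on $r>0$ and at the atoms, that
\[
\Gamma(\theta+2)\,c^\theta\,\CDH(dr;u,v,c)=\frac{c^\theta\,\Gamma(c)^2}{\Gamma(c+u)\Gamma(c+v)}\cdot\frac{\Gamma(c\pm iy)}{\Gamma(c)^2}\ \p_0(dr).
\]
The first fraction tends to $1$. The second equals $\prod_{j\ge0}\big(1+y^2/(c+j)^2\big)^{-1}$. It increases to $1$ for $r>0$, and it tends to $1$ at each of the finitely many atoms. By monotone convergence, the left side tends to $\int g_{d+1}\,d\p_0$.

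For the right side, write $\lambda'=u+c$ and suppose that $\lambda'>\theta$. In \eqref{eq:gamma}, use Jensen's inequality for a lower bound, and drop the $1$ for an upper bound. For $x>0$ this gives
\[
(1+\lambda'x)^{-\theta}\le F(\theta,\lambda';x)\le\frac{\Gamma(\lambda'-\theta)}{\Gamma(\lambda')}\,x^{-\theta}.
\]
Hence $c^\theta F(\theta,u+c;x)\to x^{-\theta}$, and this quantity is at most $2x^{-\theta}$ for all large $c$, uniformly in $x$. By dominated convergence, the right side tends to $\Gamma(\theta+2)\,\E\big[M_{d+1}Q(1)^{-\theta}\big]$. In view of \eqref{eq:MQ}, this proves \eqref{eq:dual}. \qed

\end{document}
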